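\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\title[Second pinching and the variance of the cubic trace]
{Second pinching beyond $8n/5$ for minimal hypersurfaces with constant scalar curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^n$, $n\ge4$, be a complete minimal hypersurface of the unit sphere whose
second fundamental form has constant squared norm $S>n$. We show that
$S>50n/31$, with no hypothesis on the cubic trace $f_3$. The best earlier
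bound was $8n/5$, due to Li, Xu, Xu and Zhao. The proof rests on a moment
inequality for the principal curvatures and on a quadratic relation satisfied
by triples with a repeated index. For closed two-sided $M$ we also show that
$S\ge2n-C(1+n\Var(f_3/S^{3/2}))$ with an absolute constant $C$. The
conjectured bound $S\ge2n$ remains open.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M^n$ be a connected manifold, minimally immersed in $\mathbb S^{n+1}(1)$,
with second fundamental form $h$. Write $S=|h|^2$ and $f_r=\tr(h^r)$. The scalar
curvature equals $n(n-1)-S$, and we assume it to be constant. By Simons
\cite{Si}, either $S=0$ or $S\ge n$, and the value $n$ characterizes the
Clifford hypersurfaces \cite{CCK,La}. The second pinching problem, a part of
Chern's conjecture, is to decide whether
\begin{equation}\label{conj}
 S>n\quad\Longrightarrow\quad S\ge2n .
\end{equation}

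For closed $M$, Peng and Terng \cite{PT} found the first gap above $n$ and
proved \eqref{conj} for $n=3$. For $n\ge4$ the lower bound was raised to $4n/3$
by Yang--Cheng \cite{YC}, to $10n/7$ by Suh--Yang \cite{SY}, and to $85n/59$ by
Chen \cite{Ch}. For complete $M$, Cheng--Li--Wei--Yin \cite{CLWY} then obtained
$S>3n/2$, and Li--Xu--Xu--Zhao \cite{LXXZ} obtained $S>8n/5$. If $M$ is closed
and $f_3$ is also constant, \eqref{conj} holds by Guan \cite{Gu}; see also
Ge--Tan--Yan--Zhang \cite{GTYZ}.

\begin{theorem}[Second pinching]\label{main}
Let $M^n$, $n\ge4$, be a complete minimally immersed hypersurface of
$\mathbb S^{n+1}(1)$ with constant $S>n$. Then
\[
 S>\frac{50}{31}\,n=1.6129\ldots\,n .
\]
\end{theorem}

The gain over \cite{LXXZ} is $2n/155$, so Theorem~\ref{main} falls well short
of \eqref{conj}. Our second result reaches the conjectured coefficient $2$, at
the cost of an error term measuring the oscillation of $f_3$. For closed $M$,
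let $\bar u$ or $\langle u\rangle_M$ denote the mean value of a function $u$,
and put $\Var(u)=\langle(u-\bar u)^2\rangle_M$.

\begin{theorem}[Variance estimate]\label{var}
There is an absolute constant $C$ with the following property. If $M^n$,
$n\ge4$, is a closed minimally immersed hypersurface of $\mathbb S^{n+1}(1)$
with a global unit normal and constant $S>n$, then
\[
 S\ge2n-C\Bigl(1+n\Var\bigl(f_3/S^{3/2}\bigr)\Bigr).
\]
\end{theorem}

Thus, for fixed $\varepsilon>0$ and large $n$, a closed example with
$n<S\le(2-\varepsilon)n$ must have $\Var(f_3/S^{3/2})\ge\varepsilon/(2C)$.

The framework comes from earlier work. Combinations of $f_4$ and $f_3^2$ were
used in \cite{YC,Ch}, and the Omori--Yau principle was applied to them in
\cite{CLWY,LXXZ}. Our test function is that of \cite{LXXZ} with slightly
different coefficients. The tensors against which we test $\nabla^2h$ are
those of \cite{YC,Ch,Gu,CLWY,LXXZ}. We add two ingredients.
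Lemma~\ref{moment} uses the trace of the cube of the shape operator to bound
the norm of a test tensor. Proposition~\ref{repeated} compares triples of
distinct indices with triples having a repeated index, through an identity
valid for the latter. Unlike \cite{CLWY,LXXZ}, we do not use the vanishing of
the gradient at a maximum: the test function is shown to be strictly
subharmonic at every point.

Section~\ref{s2} contains the identities and the moment inequality, and
Section~\ref{s3} the tensor estimates. Theorems~\ref{main} and~\ref{var} are
proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries and moment identities}\label{s2}

\subsection{Conventions and curvature formulas}
From now on $n\ge4$ and $S>n$ is constant. Put
\[
 t=\frac{S-n}{S},\qquad \nu=\frac1n,\qquad \omega=1+2\nu,\qquad
 A=\frac h{\sqrt S},\qquad T=\frac{\nabla h}{S},\qquad
 U=\frac{\Sym\nabla^2h}{S^{3/2}},
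\]
where $\Sym$ is the orthogonal projection onto fully symmetric tensors. At a
given point we use a frame in which $A=\operatorname{diag}(\mu_i)$, and we set
\[
 a=\tr A^3,\qquad z=a^2,\qquad
 \Phi=A^2-aA-\nu I=\operatorname{diag}(\varphi_i),\qquad p=|\Phi|^2 .
\]
Then $\tr A=0$, $|A|=1$, $\Phi\perp I,A$, and $\tr A^4=p+z+\nu$. In pointwise
arguments we choose the normal so that $a\ge0$.

By the Codazzi equation $T$ is symmetric. For a vector $\xi$ let
$T_\xi=T(\xi,\cdot,\cdot)$, and write $T_k$ when $\xi$ is the $k$th frame
vector. Simons' formula $\Delta h=(n-S)h$ and the constancy of $\tr h$ and $S$
give
\begin{equation}\label{basic}
 |T|^2=t,\qquad T_\xi\perp I,A .
\end{equation}
Define
\[
 D_k=\langle A^2,T_k\rangle=\langle\Phi,T_k\rangle,\qquad J=|AD|^2 .
\]
For a function $f$ of the triple $(i,j,k)$ write $[f]=\sum_{i,j,k}fT_{ijk}^2$.
We apply this notation to polynomials in
\[
 L=\mu_i+\mu_j+\mu_k,\qquad N=\mu_i^2+\mu_j^2+\mu_k^2 .
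\]
The following identities are known; see \cite{PT}, \cite[\S\S2--3]{Ch} and
\cite[\S3]{CLWY}.

\begin{lemma}\label{ids}
One has $|\nabla a|^2=9S|D|^2$ and
\begin{gather}
 S^{-1}\Delta a=2[L]-3ta,\qquad
 S^{-1}\Delta\tr A^4=[2N+\tfrac23L^2]-4t(p+z+\nu),\label{lap}\\
 S^{-1}\operatorname{div}(A\nabla a)=3p+3t\nu-[2N-L^2],\label{box}\\
 |U|^2=[2N-L^2]-\tfrac32p-t(1-2t)-3t\nu+\tfrac32t^2\nu,\label{Unorm}\\
 \sum_iU_{iikl}=-\tfrac t2A_{kl},\qquad
 \sum_i\mu_iU_{iikl}=\tfrac12(\Phi+t\nu I)_{kl}-\langle T_k,T_l\rangle,
 \label{Ucon}\\
 \sum_{i,j,k}T_{ijk}U_{ijkl}=-\tfrac32\mu_lD_l.\label{UT}
\end{gather}
\end{lemma}

\begin{proof}
The gradient formula and \eqref{lap} follow from the product rule and Simons'
formula. Let $W=\nabla^2h/S^{3/2}$. By the Ricci identity, $W-U$ vanishes
except on arrangements of indices $i,i,k,k$. If the last index is $k$, it equals
$r_{ik}/2$, where
\[
 r_{ik}=(\mu_i-\mu_k)\bigl((1-t)\nu+\mu_i\mu_k\bigr).
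\]
Differentiating \eqref{basic} gives
\[
 \sum_iW_{iikl}=0,\qquad \sum_i\mu_iW_{iikl}=-\langle T_k,T_l\rangle,\qquad
 \sum_{i,j,k}T_{ijk}W_{ijkl}=0.
\]
Moreover $\sum_ir_{ik}=t\mu_k$, $\sum_i\mu_ir_{ik}=-\varphi_k-t\nu$ and
$\sum_iT_{iik}r_{ik}=\mu_kD_k$. This proves \eqref{Ucon} and \eqref{UT}, and
also
\[
 \sum_{i,k}\mu_i^2\mu_kW_{iikk}=p+t\nu-\tfrac13[N].
\]
Since $\operatorname{div}A=0$ and $6[\mu_i\mu_k]=[L^2-N]$, we obtain
\eqref{box}. Finally, the Peng--Terng identity reads
\[
 |W|^2=[2N-L^2]-t(1-2t)-3t(1-t)\nu,
\]
and $|W-U|^2=\frac34\sum r_{ik}^2=\frac32(p+t^2\nu)$. This gives \eqref{Unorm}.
\end{proof}

\subsection{Algebra of the defect}
Identify diagonal matrices with $\mathbb R^n$, and suppose that $p>0$. As in
\cite[Lemma~2.1]{CLWY}, write multiplication by $A$ in an orthonormal basis
beginning with $\sqrt\nu\,I$, $A$, $\Phi/\sqrt p$:
\begin{equation}\label{jac}
 \begin{pmatrix}
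 0&\sqrt\nu&0&0\\ \sqrt\nu&a&\sqrt p&0\\ 0&\sqrt p&u&v^{\mathsf T}\\ 0&0&v&Q
 \end{pmatrix}.
\end{equation}
This matrix has trace $0$ and norm $1$. Its lower right block of size $n-2$
therefore has trace $-a$, and Cauchy--Schwarz gives
\begin{equation}\label{domain}
 2p+\frac{n-1}{n-2}\,z\le1-2\nu .
\end{equation}
The same argument applies when $p=0$. We also need the inequality, used in
\cite{LXXZ},
\begin{equation}\label{half}
 p-2|A\Phi|^2=\sum_{i<j}(\mu_i\varphi_j+\mu_j\varphi_i)^2\ge0 .
\end{equation}

For real $\theta,\upsilon$ put $\Gamma=\upsilon(1+\theta-\upsilon/2)$. Call
$(\theta,\upsilon)$ \emph{admissible at $z$} if
\[
 \upsilon\ge\tfrac23,\qquad 0\le\theta\le2(1-\upsilon),\qquad
 3\upsilon-2\le\upsilon^3z,
\]
and at least one of the following holds:
\[
 \text{(a)}\quad\theta(2+2\theta-\upsilon)\ge\Gamma,\qquad\qquad
 \text{(b)}\quad(1+2\theta-\upsilon)^2z\ge1-z .
\]
Admissibility persists when $z$ increases.

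\begin{lemma}[Moment inequality]\label{moment}
If $(\theta,\upsilon)$ is admissible at $z$, then
\[
 |A\Phi|^2-\theta a\langle A^3,\Phi\rangle\le\bigl(\tfrac12-\Gamma z\bigr)p .
\]
\end{lemma}

\begin{proof}
We may assume that $p>0$. In the notation of \eqref{jac}, put
\[
 y=a+u,\qquad m=|Q|^2,\qquad w=z+2p+u^2+2|v|^2 .
\]
The square of \eqref{jac} has trace $1$, so $w+m+2\nu=1$. Its cube has trace
$a$, so
\begin{equation}\label{cube}
\begin{aligned}
 3wy-y^3&=2a(w+m-\nu+3|v|^2)-6\langle Qv,v\rangle-2\tr Q^3\\
 &\ge2a(w-\nu)+2(3|v|^2+m)(a-\sqrt m).
\end{aligned}
\end{equation}
Also $|A\Phi|^2=p(p+u^2+|v|^2)$ and $\langle A^3,\Phi\rangle=py$. With
$q(y)=(1+\theta)ay-y^2/2$ and $y_0=\upsilon a$, the assertion becomes
\begin{equation}\label{goal}
 \nu+\tfrac12m+q(y)\ge q(y_0)=\Gamma z .
\end{equation}
This is clear for $y_0\le y\le(2+2\theta-\upsilon)a$.

Suppose that $y>(2+2\theta-\upsilon)a$. Since $u^2\le1-z$, condition (b) fails,
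so (a) holds. By \eqref{half}, the left side of \eqref{goal} is at least
$\theta ay\ge\Gamma z$.

It remains to treat $y=y_0-\varepsilon$ with $\varepsilon>0$. Put
$r=(1+\theta-\upsilon)a$. Admissibility gives
\[
 0\le r\le a,\qquad r\le3(a-y_0),\qquad 6a-3y_0\ge4r,\qquad
 0\le3y_0-2a\le y_0^3 .
\]
If \eqref{goal} fails, then
\begin{equation}\label{fail}
 m+2\nu<\varepsilon(\varepsilon+2r),
\end{equation}
and in particular $\sqrt m<a+\varepsilon$. As $w\le1$, inequality \eqref{cube}
gives
\[
 3w\varepsilon\le y_0^3-y^3+2a\nu+2(3|v|^2+m)\varepsilon .
\]
Insert $w\ge z+(a-y_0+\varepsilon)^2+2|v|^2$, divide by $\varepsilon$, and use
\eqref{fail} to eliminate $m$. The result is
\[
 6a(a-y_0)+(6a-3y_0-4r)\varepsilon<\frac{2\nu}{\varepsilon}(a-2\varepsilon).
\]
The left side is nonnegative, so $a>2\varepsilon$. By \eqref{fail}, the right
side is then less than
$(\varepsilon+2r)(a-2\varepsilon)\le2ar+(a-4r)\varepsilon$. But
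$6a(a-y_0)\ge2ar$ and $6a-3y_0\ge a$, a contradiction.
\end{proof}

\section{Tensor estimates}\label{s3}

\subsection{The symmetrized Hessian}
The first lemma is the inequality of \cite[Lemma~2.3]{CLWY}. We include a short
proof.

\begin{lemma}\label{gram}
For every vector $\xi$, $\ \omega|T_\xi|^2+2|T_{A\xi}|^2\le t|\xi|^2$.
\end{lemma}

\begin{proof}
The tensor $Y_{klij}=\xi_kT_{lij}-\xi_lT_{kij}$ has squared norm
$2t|\xi|^2-2|T_\xi|^2$. For symmetric $P,B$ let
\[
 (P\star B)_{klij}=P_{ki}B_{lj}+P_{kj}B_{li}-P_{li}B_{kj}-P_{lj}B_{ki}.
\]
If $P,P'\in\{I,A\}$ and $B,B'\perp I,A$, then
\[
 \langle P\star B,P'\star B'\rangle=4\langle P,P'\rangle\langle B,B'\rangle,
 \qquad \langle Y,P\star B\rangle=4\langle T_{P\xi},B\rangle .
\]
Projecting $Y$ onto the orthogonal tensors $A\star T_{A\xi}$ and
$I\star T_\xi$ gives $|Y|^2\ge4|T_{A\xi}|^2+4\nu|T_\xi|^2$.
\end{proof}

Since $\langle T_{A^2D},\Phi\rangle=J$, the choice $\xi=AD$ shows that
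\begin{equation}\label{TAD}
 \omega|T_{AD}|^2\le J(t-2J/p)\qquad\text{if }J>0 .
\end{equation}

\begin{proposition}\label{hessian}
Let $b\ge0$, let $(\theta,\upsilon)$ be admissible at $z$, and put
\[
 \Xi=(3-4\Gamma z)p+\theta^2z\bigl(\tfrac12+p+z+\nu\bigr).
\]
Then
\begin{align*}
 |U|^2\ge{}&3bp-2b[N]+b(2+\theta)a[L]-\tfrac32b^2\Xi
 +\frac{9(1+b)^2\omega J}{(\omega+3)t-6J/p}\\
 &+\nu\Bigl\{6bt+\tfrac35t-\tfrac3{50}(1+4\nu)+\tfrac65b(2p-\theta z)\Bigr\},
\end{align*}
where the term containing $J$ is zero if $J=0$ and positive otherwise.
\end{proposition}

\begin{proof}
Let $B=b(\Phi-\frac\theta2aA)-\frac\nu5I$ and
$X=3\Sym(A\otimes B)-\Sym(\xi\otimes T)$. By \eqref{Ucon} and \eqref{UT},
\[
 2\langle U,X\rangle=3bp-2b[N]+b(2+\theta)a[L]+6bt\nu+\tfrac35t\nu
 +3\langle AD,\xi\rangle .
\]
Expanding the symmetrizations and using \eqref{basic}, we find
\[
 |X|^2=\tfrac32\bigl(|B|^2+\langle A,B\rangle^2+4|AB|^2\bigr)
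 -3b\langle AD,\xi\rangle+\tfrac14\bigl(t|\xi|^2+3|T_\xi|^2\bigr).
\]
The first bracket equals
\[
 b^2\Bigl(p+4|A\Phi|^2-4\theta a\langle A^3,\Phi\rangle
 +\theta^2z(\tfrac12+\tr A^4)\Bigr)
 -\tfrac45b\nu(2p-\theta z)+\tfrac1{25}\nu(1+4\nu),
\]
and the coefficient of $b^2$ is at most $\Xi$ by Lemma~\ref{moment}. Now use
$|U|^2\ge2\langle U,X\rangle-|X|^2$. Take $\xi$ to be a multiple of $AD$, apply
\eqref{TAD}, and optimize the multiple.
\end{proof}

\subsection{The repeated-index estimate}
Write $x_+=\max\{x,0\}$. Fix $c,\tilde\kappa>0$, $0\le\chi<\gamma/2$ and
$s\in\mathbb R$, and define
\begin{equation}\label{Ee}
\begin{gathered}
 \varrho=\frac\gamma{\gamma-\chi},\qquad \vartheta=\frac2\varrho-1,\qquad
 \delta=\max\bigl\{\tfrac35(1-s),\tfrac52(s-1)\bigr\},\\
 e=\varrho\Bigl(1-z-\frac p\vartheta-(2-\vartheta)\nu-\delta\Bigr),\qquad
 E=\Bigl(\frac{(3\tilde\kappa+c\omega/2)^2}{48(\gamma-\chi)\omega}
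 -\frac c2\Bigr)_+ .
\end{gathered}
\end{equation}

\begin{proposition}\label{repeated}
If $\chi>0$, assume that $z\le\frac12$ and $\frac23\le s\le\frac{11}{10}$. Then
\[
 \bigl[\gamma(L-sa)^2+2\chi(1-N)\bigr]+cJ-3\tilde\kappa|D|^2
 \ge-t(Ep-\chi e)_+ .
\]
\end{proposition}

\begin{proof}
Put $\epsilon=(Ep-\chi e)_+$ and $K=\gamma(L-sa)^2+2\chi(1-N)+\epsilon$. We must
show that $[K]+cJ\ge3\tilde\kappa|D|^2$. For distinct indices $N\le1$, so
$K\ge0$.

Fix $k$ and write $x=\mu_k^2$, $u_i=T_{iik}$, $m_i=3-2\delta_{ik}$. The remaining
part of $[K]$ is the sum over $k$ of $\sum_im_iK_{iik}u_i^2$. For the triple
$(i,i,k)$ we have the identity
\[
 N=x+\tfrac12(L-\mu_k)^2 .
\]
Completing the square in $L$ gives, for some $L_k$ independent of $i$,
\begin{equation}\label{Kiik}
 K_{iik}=(\gamma-\chi)(L-L_k)^2
 +\chi\bigl(2(1-x)-\varrho(\mu_k-sa)^2\bigr)+\epsilon .
\end{equation}

The projection of the $k$th coordinate vector onto $\{I,A\}^\perp$ has squared
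norm $1-\nu-x$. Hence
\begin{equation}\label{coord}
 \varphi_k^2\le(1-\nu-x)p,\qquad u_k^2\le(1-\nu-x)|u|^2 .
\end{equation}
The first inequality yields
\[
 (\mu_k-a)^2=2\varphi_k+2\nu+z-x
 \le\frac p\vartheta+\vartheta(1-\nu-x)+2\nu+z-x .
\]
If $\chi>0$, the hypotheses on $z,s$ and the bound $|\mu_k|\le1$ give
\[
 (\mu_k-sa)^2-(\mu_k-a)^2=(1-s)a\bigl(2\mu_k-(1+s)a\bigr)\le\delta .
\]
Since $2=\varrho(1+\vartheta)$, the last two terms of \eqref{Kiik} have sum at
least $\chi e+\epsilon\ge Ep$.

Put $w=\omega+2x$. We now use two estimates from \cite[Lemmas~2.2--2.3]{CLWY};
compare \cite[Lemmas~3.3--3.4]{Ch}. The second inequality in \eqref{coord} gives
\[
 p\sum_im_iu_i^2\ge pw|u|^2\ge wD_k^2 .
\]
The numbers $g_i=(2\mu_i+\mu_k-L_k)u_i$ satisfy $\sum g_i=0$ and
$\sum\mu_ig_i=2D_k$ by \eqref{basic}. Therefore
\[
 4D_k^2\le\sum_im_ig_i^2\cdot\sum_i\frac1{m_i}
 \Bigl(\mu_i-\frac{2\mu_k}{n+2}\Bigr)^2=\frac w{3\omega}\sum_im_ig_i^2 .
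\]
Altogether,
\[
 \sum_im_iK_{iik}u_i^2+cxD_k^2
 \ge\Bigl(\frac{12(\gamma-\chi)\omega}w+\bigl(E+\tfrac c2\bigr)w
 -\frac{c\omega}2\Bigr)D_k^2\ge3\tilde\kappa D_k^2,
\]
by the arithmetic--geometric mean inequality and the definition of $E$.
Summing over $k$ completes the proof.
\end{proof}

\section{The differential inequality and second pinching}\label{s4}

\subsection{The mixed moment}
Let $t_0=19/50$, which corresponds to $S=50n/31$. Put
\[
 \kappa_0=\begin{cases}5.52+1.5\,\nu,&n\ge8,\\ 5.52,&4\le n\le7,\end{cases}
 \qquad \kappa=\kappa_0-0.42\,z,\qquad \tilde\kappa=\kappa_0-1.26\,z .
\]
All decimals in definitions and in the parameter columns below are exact. The
function
\[
 F=\tr A^4-\frac{\kappa_0}6z+\frac7{200}z^2
\]
is smooth, bounded, and independent of the choice of normal. By
Lemma~\ref{ids},
\begin{equation}\label{lapF}
 S^{-1}\Delta F=\bigl[2N+\tfrac23L^2-\tfrac23\kappa aL\bigr]
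 +(\kappa-4)tz-4t(p+\nu)-3\tilde\kappa|D|^2 .
\end{equation}

We estimate the right side algebraically, so the parameters
$\chi,\eta,\theta,\upsilon,c_0$ may be chosen separately at each point. Given
them, set
\[
 \beta=1+\chi-\eta,\qquad \gamma=\beta+\tfrac23,\qquad
 s=\frac1\gamma\Bigl(\frac\kappa3-\eta-\frac{\theta\eta}2\Bigr),\qquad
 c=c_0-6z,
\]
\[
 G=\frac16\Bigl(\sqrt{ct_0(\omega+3)}
 -3(1+\chi)\sqrt{\omega/\beta}\Bigr)_+^2,
\]
and
\begin{equation}\label{H}
\begin{aligned}
 H={}&t(1-2t)\beta-2t\chi+\bigl(\tfrac32\beta+3\eta-4t-G\bigr)p
 +t(\kappa-4-\gamma s^2)z-\frac{3\eta^2}{2\beta}\,\Xi\\
 &+\nu\Bigl\{t(3\chi+3\eta-1)
 +\beta\bigl(\tfrac35t-\tfrac32t^2-\tfrac3{50}(1+4\nu)\bigr)
 +\tfrac65\eta(2p-\theta z)\Bigr\}.
\end{aligned}
\end{equation}
With $E,e$ as in \eqref{Ee}, let
\[
 \mathcal H=\min\{H,\ H-t(Ep-\chi e)\}.
\]

\begin{proposition}\label{master}
Suppose that $t\le t_0$, $\beta>0$, $\eta\ge0$, and that the hypotheses of
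Propositions~\ref{hessian} and~\ref{repeated} hold. Then
$\Delta F\ge S\mathcal H$.
\end{proposition}

\begin{proof}
By \eqref{Unorm}, the quantity
\[
 |U|^2-[2N-L^2]+\tfrac32p+t(1-2t)+3t\nu-\tfrac32t^2\nu
\]
vanishes. Add $\beta$ times this quantity to \eqref{lapF}, and apply
Proposition~\ref{hessian} with $b=\eta/\beta$, so that $\beta(1+b)=1+\chi$. The
bracketed terms combine to
\[
 [\gamma L^2-2\gamma saL-2\chi N]
 =\bigl[\gamma(L-sa)^2+2\chi(1-N)\bigr]-t(\gamma s^2z+2\chi).
\]
For positive $P,Z$ one has
\begin{equation}\label{sup}
 \sup_{0<r\le1}(1-r)(P-Z/r)=(\sqrt P-\sqrt Z)_+^2 .
\end{equation}
If $J>0$, take $P=ct_0(\omega+3)$, $Z=9(1+\chi)^2\omega/\beta$ and
$1-r=6J/(pt_0(\omega+3))$. Since $t\le t_0$, this gives
\[
 \frac{9\beta(1+b)^2\omega J}{(\omega+3)t-6J/p}\ge cJ-Gp,
\]
which is trivial when $J=0$. Collecting terms, we obtain
\[
 S^{-1}\Delta F\ge H+\bigl[\gamma(L-sa)^2+2\chi(1-N)\bigr]
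 +cJ-3\tilde\kappa|D|^2 .
\]
Proposition~\ref{repeated} finishes the proof.
\end{proof}

\subsection{Coefficient estimates}
The parameters are listed in Table~\ref{tab}. Rows 1--14 are used for $n\ge8$,
where we allow $\nu$ to range over $[0,\frac18]$. Their rectangles cover the
triangle $p,z\ge0$, $2p+z\le1$. Rows 15--17 are used for each of $n=4,5,6,7$.
In these rows
\[
 z_*=\frac{n-2}{n-1}(1-2\nu-2p_1),
\]
where $p_1$ is the left endpoint of the $p$-interval. By \eqref{domain}, every
possible pair $(z,p)$ belongs to some row.

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{r|cc|ccccc|cc}
 &z&p&\chi&\eta&\theta&\upsilon&c_0&10^4\mathcal H\ge&(z,p,\nu)\\ \hline
1&[0,.25]&[0,.2]&0&.09&2/3&2/3&12.5&13&(.25,.2,1/8)\\
2&[.25,.45]&[0,.13]&0&.25&.5&.69&15&23&(.25,.13,0)\\
3&[.25,.45]&[.13,.2]&0&.15&.6&.69&13.5&26&(.45,.13,1/8)\\
4&[.45,.6]&[0,.1]&0&.33&.37&.72&17&17&(.45,.1,0)\\
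5&[.45,.6]&[.1,.275]&0&.23&.5&.72&15&20&(.45,.275,0)\\
6&[.6,.72]&[0,.08]&0&.38&.3&.75&18&14&(.72,0,0)\\
7&[.6,.72]&[.08,.2]&0&.3&.4&.75&16&23&(.72,.08,0)\\
8&[.72,.85]&[0,.06]&0&.46&.21&.78&20&14&(.85,0,0)\\
9&[.72,.85]&[.06,.14]&0&.39&.25&.78&17.5&17&(.85,.06,0)\\
10&[.85,1]&[0,.075]&0&.5&.125&.82&21.5&11&(1,0,0)\\
11&[0,.2]&[.2,.245]&.18&.09&2/3&2/3&12&13&(0,.245,0)\\
12&[0,.2]&[.245,.28]&.23&.09&2/3&2/3&12.2&20&(0,.28,0)\\
13&[0,.2]&[.28,.5]&.3&.09&2/3&2/3&12.4&25&(0,.28,0)\\
14&[.2,.45]&[.2,.4]&.12&.14&2/3&2/3&14.2&11&(.45,.2,0)\\ \hline
15&[0,z_*]&[0,.05]&0&.4&1/3&2/3&17&22&(z_*,0,1/7)\\
16&[0,z_*]&[.05,.13]&0&.28&1/3&2/3&15&14&(z_*,.05,1/7)\\
17&[0,z_*]&[.13,.36]&0&.18&.5&2/3&13.5&67&(z_*,.13,1/4)
\end{array}
\]
\caption{Parameters, the least vertex value of $10^4\mathcal H$ at $t=t_0$
(rounded down), and a vertex where it occurs.}\label{tab}
\end{table}

\begin{lemma}\label{coeff}
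In each row of Table~\ref{tab}, the hypotheses of Proposition~\ref{master} hold
and $\mathcal H>10^{-3}$ for $\frac3{10}\le t\le t_0$.
\end{lemma}

\begin{proof}
Each pair $(\theta,\upsilon)$ is admissible at the left endpoint of its
$z$-interval. Condition (b) applies in rows 6, 8, 9 and 10, and condition (a) in
the others. In all rows $c>0$, $\beta\ge\frac12$, $\chi<\gamma/2$ and
$0<s<\frac32$. In rows 11--14, moreover, $z\le\frac12$ and
$\frac9{10}\le s\le\frac{11}{10}$.

We first reduce to $t=t_0$. The quantity $\kappa-4-\gamma s^2$ increases with
$\kappa$, because $s<\frac32$. Evaluating it at the largest $\kappa$ of each row
shows that it is less than $\frac1{30}$. Also $\nu(3\eta-1)\le\frac1{16}$ in
every row. Hence, for $t\ge\frac3{10}$,
\begin{align*}
 \partial_tH&=(1-4t)\beta-2\chi-4p+(\kappa-4-\gamma s^2)z
 +\nu\bigl\{3\chi+3\eta-1+\beta(\tfrac35-3t)\bigr\}\\
 &\le-\tfrac1{10}+\tfrac1{30}+\tfrac1{16}<0 .
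\end{align*}
Thus $\mathcal H=H-t(Ep-\chi e)_+$ is decreasing in $t$.

Next, $\mathcal H$ is concave in each of $z,p,\nu$ when the other two are
fixed. Indeed, $G$ is separately convex by \eqref{sup}. The function $E$ is
separately convex, being the positive part of a quadratic-over-linear function
plus an affine one. The function $e$ is concave, since $s$ is affine in
$(z,\nu)$. The term $(\kappa-4-\gamma s^2)z$ is concave in $\nu$, and its second
derivative in $z$ is at most $2(0.28s-0.42)\le0$. Each remaining term is affine
or a concave quadratic in each variable.

It therefore suffices to evaluate $\mathcal H$ at $t=t_0$ at the vertices.
There are eight in each of rows 1--14, and four for each $n$ in rows 15--17.
These evaluations involve only rational numbers and the square roots in $G$.
Their minima are recorded in the table, and all exceed $10^{-3}$. For example,
in row 11 at $(z,p,\nu)=(0,.245,0)$ one finds, to five decimal places,
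\[
 G=.12910,\quad E=.72507,\quad e=.75688,\quad H=.01711,\quad
 \mathcal H=.00138 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the known bound $t>\frac3{10}$. For closed $M$ this is the theorem
$S>10n/7$ of \cite{SY}, and for complete $M$ it follows from the theorem
$S>3n/2$ of \cite{CLWY}.

Suppose that $S\le50n/31$, that is, $t\le t_0$. By Proposition~\ref{master} and
Lemma~\ref{coeff}, $\Delta F>10^{-3}S$ everywhere on $M$. On the other hand, $M$
is complete, its Ricci curvature is at least $n-1-S$, and $F$ is bounded. The
Omori--Yau principle \cite{Om,Ya} provides a sequence of points along which
$\limsup\Delta F\le0$. This is a contradiction.
\end{proof}

\section{The variance estimate}\label{s5}

We now fix a global normal, so $a$ may change sign. The inequality of
Proposition~\ref{hessian} is unaffected by this, since it is invariant under
reversal of the normal.

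\begin{proof}[Proof of Theorem~\ref{var}]
We may assume that $S<2n$, so that $\frac38<t<\frac12$ by Theorem~\ref{main}.
Put
\[
 \epsilon=\nu+\Var(a),\qquad \zeta=\bar a^2\le1,\qquad
 V=\bigl\langle[(L-\tfrac32\bar a)^2]\bigr\rangle_M\ge0 .
\]
All implied constants below are absolute. Since
$2n-S=S(1-2t)\le2n(1-2t)$, it is enough to prove $t(1-2t)\le O(\epsilon)$.

Integration of the first identity in \eqref{lap} gives
$\langle[L]\rangle_M=\frac32t\bar a$. Hence
\[
 \langle[L^2]\rangle_M=V+\tfrac94t\zeta,\qquad
 \langle a[L]\rangle_M=\tfrac32t\zeta+O(\sqrt{\epsilon V}),
\]
the second formula by Cauchy--Schwarz. Next integrate \eqref{box} and the second
identity in \eqref{lap}, and use \eqref{Unorm} and $\bar z=\zeta+\Var(a)$. This
gives
\begin{align}
 \langle[N]\rangle_M&=\tfrac12V+\tfrac98t\zeta+\tfrac32\bar p+O(\epsilon),
 \notag\\
 \langle|U|^2\rangle_M&=\tfrac32\bar p-t(1-2t)+O(\epsilon),\label{avU}\\
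 \tfrac14t\zeta&=\tfrac53V+(3-4t)\bar p+O(\epsilon).\label{avz}
\end{align}

The pair $(\theta,\upsilon)=(\frac12,\frac23)$ is admissible at every $z$, with
$\Gamma=\frac79$. Proposition~\ref{hessian} with $b=\frac12$ yields
\[
 |U|^2\ge\tfrac38p-[N]+\tfrac54a[L]-\tfrac3{64}z+\tfrac{103}{96}zp
 -\tfrac3{32}z^2-O(\nu).
\]
We have $\frac{103}{96}z\ge\zeta-O((a-\bar a)^2)$ and $0\le p\le\frac12$. Also
$\langle z^2\rangle_M\le\zeta^2+O(\epsilon)$, because $\Var(z)\le4\Var(a)$.
Averaging and comparing with \eqref{avU}, we get
\[
 t(1-2t)\le\bigl(\tfrac{21}8-\zeta\bigr)\bar p+\tfrac12V-\tfrac14t\zeta\Lambda
 +O(\epsilon+\sqrt{\epsilon V}),\qquad \Lambda=3-\frac{3(1+2\zeta)}{16t}.
\]
Here $\frac32\le\Lambda\le3$. The function $(3-4t)\Lambda$ is concave in $t$. Its
values at $t=\frac38$ and $t=\frac12$ are $\frac{15}4-\frac32\zeta$ and
$\frac{21}8-\frac34\zeta$, and both are at least $\frac{21}8-\zeta$.
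Substituting \eqref{avz}, we conclude that
\[
 t(1-2t)\le-2V+O(\epsilon+\sqrt{\epsilon V})\le O(\epsilon).\qedhere
\]
\end{proof}

\end{document}
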